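\documentclass[reprint,prd,nofootinbib,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\def\d{\mathrm{d}}
\def\p{\partial}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Rp}{r_{\!p}}
\newcommand{\Rm}{r_m}
\newcommand{\SigZ}{\Sigma_0}
\newcommand{\SigP}{\Sigma_p}
\newcommand{\OmH}{\Omega_{\mathcal H}}
\newcommand{\kaH}{\kappa_{\mathcal H}}
\newcommand{\lK}{\tilde{\vec{l}}}
\newcommand{\nK}{\tilde{\vec{n}}}
\newcommand{\mK}{\tilde{\vec{m}}}
\newcommand{\mKcc}{\bar{\tilde{\vec{m}}}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}
\title{Kerr--Newman black hole in global isolated-horizon coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the coordinates of the isolated horizon formalism cover the whole exterior of a Kerr--Newman black hole. For every axisymmetric slicing of the horizon we give the adapted metric and tetrad. We prove a necessary and sufficient condition for them to be global, and also an elementary sufficient one. The congruence proposed by Kofro\v{n} [Phys. Rev. D \textbf{109}, 084029 (2024)] and developed by Flandera, Kofro\v{n} and Ledvinka is proved to give analytic coordinates on the entire region $r>Q^2/2M$, for all spins including the extremal one. For the invariantly defined good cuts of Ashtekar, Beetle and Lewandowski we find a sharp bound. Their coordinates cover the exterior if and only if the horizon radius satisfies $\Rp^2\geq 3a^2+Q^2$, which for the Kerr black hole means $a/M\leq\sqrt3/2$.
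\end{abstract}
\maketitle

\section{Introduction}
Weakly isolated horizons (WIH) were introduced by Ashtekar et al. \cite{ABF,PRL,ABL} as a quasi-local model of a black hole in equilibrium, see \cite{AK} for a review. Once such a horizon is sliced into spheres, the null geodesics orthogonal to the slices define Bondi-like coordinates and a Newman--Penrose (NP) tetrad \cite{NP} in its neighborhood \cite{PRL,Krishnan}. A non-extremal WIH has a preferred slicing, by the so-called good cuts, which makes the construction invariant \cite{ABL}. The general theory does not say how far from the horizon the coordinates remain valid.

This question is not trivial even for a stationary rotating black hole. The principal null congruences have twist and cannot be used, and several twist-free congruences have been studied in their place:
\begin{itemize}
\item Pretorius and Israel \cite{PI} solved the axisymmetric eikonal equation in the Kerr spacetime. They proved that the solution which is spherical \emph{at infinity} has no caustics for $r>0$. Extensions with a cosmological constant and charge are in \cite{AM,IAM}.
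\item A congruence with the same Carter constant on all rays was used in \cite{FL}, and was adapted to the Kerr--Newman horizon by Scholtz, Flandera and G\"urlebeck \cite{SFG}.
\item Kofro\v{n} \cite{Kofron} made the latter construction explicit for the Kerr metric and showed that it is singular on the axis. He proposed instead the Carter constant $K=a^2\sin^2\Theta$, where $\Theta$ is the polar angle at which the ray meets the horizon.
\item Flandera, Kofro\v{n} and Ledvinka \cite{FKL} found the tetrad, the coordinates and the initial data for this proposal, again for the Kerr metric.
\end{itemize}

The last two papers are the closest to ours. They support the absence of caustics by the behavior at the axis and by plots of the rays, and we know of no proof that their coordinates are global. Moreover, their congruence belongs to one particular slicing, that by constant ingoing Kerr time. We call it the Kerr slicing. It is known to differ from the slicing by good cuts \cite{AK}.

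In this paper we treat all axisymmetric slicings of the Kerr--Newman horizon $r=\Rp$. We call a slicing \emph{global} if its coordinates cover the region $r\geq\Rp$ smoothly and one-to-one. We prove the following.
\begin{itemize}
\item[(A)] A slicing is global if and only if all its rays reach infinity and their polar angle at infinity is a non-decreasing function of $\Theta$.
\item[(B)] An elementary differential inequality for the slicing, Eq.~(\ref{eq:convex}), is sufficient.
\item[(C)] The Kerr slicing is always global. Its coordinates extend through both horizons to all $r>Q^2/2M$, and the outward expansion is positive there.
\item[(D)] The good cuts are global if and only if $\Rp^2\geq3a^2+Q^2$. For $Q=0$ the condition is $a/M\leq\sqrt3/2$.
\end{itemize}
Two tools are taken from earlier work. The idea of excluding caustics by comparison with flat space is due to Pretorius and Israel \cite{PI}, who applied it to their own congruence. Here it becomes a comparison theorem for arbitrary initial data. Parallel transport by means of the Killing--Yano tensor goes back to \cite{WP,Marck,KFKC}. For $Q=0$ it was carried out with a general Carter constant in \cite{FKL}.

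Sections~\ref{sec:iho} and \ref{sec:KN} fix the notation. We construct the congruence in Sec.~\ref{sec:cong}, the tetrad in Sec.~\ref{sec:tetrad} and the metric in Sec.~\ref{sec:metric}. The statements (A)--(D) are proved in Secs.~\ref{sec:global}--\ref{sec:good}, one in each section. Explicit formulae for the rays and two auxiliary derivatives are left to the appendices.

\section{Isolated horizons}
\label{sec:iho}
We use the signature $(+,-,-,-)$, and ``$\doteq$'' denotes equality on the horizon $\mathcal H\simeq\mathbb R\times S^2$. A Killing horizon is a WIH whose null normal $\vec l$ is the Killing field. Its rotational 1-form $\vec\omega$ and surface gravity $\kaH$ are defined by \cite{ABL}
\begin{equation}
X^a\nabla_a l^b\doteq\vec\omega(\vec X)\,l^b\,,\qquad \kaH=\vec\omega(\vec l)\,,
\label{eq:omega}
\end{equation}
for $\vec X$ tangent to $\mathcal H$.

A \emph{slicing} is a smooth function $v$ on $\mathcal H$ with $\vec l(v)\doteq1$ whose level sets, the \emph{cuts}, are spheres. Let $(\Theta,\Phi)$ label the generators. At each point of $\mathcal H$ there is a unique null vector $\vec n$ which is orthogonal to the cut and has $\vec l\cdot\vec n=1$. We follow the geodesic with initial tangent $-\vec n$, called a \emph{ray}, for an affine distance $s$. This defines a smooth map
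\begin{equation}
\mathcal E:\ (v,s,\Theta,\Phi)\longmapsto\text{point of spacetime}\,,
\end{equation}
which is a coordinate system near $\mathcal H$. Positive $s$ points outward. The slicing is \emph{global} if $\mathcal E$ is defined on $\mathbb R\times[0,\infty)\times S^2$ and maps it diffeomorphically onto the exterior together with $\mathcal H$.

In a family of affinely parameterized null geodesics, the product of the tangent with a variation field is constant along each geodesic. Hence
\begin{equation}
\vec n=-\vec{\p_s}\,,\qquad n_a\,\d x^a=\d v\,.
\label{eq:gauss}
\end{equation}
On $\mathcal H$ we add a vector $\vec m$ tangent to the cuts and Lie dragged by $\vec l$. We then transport $\vec l$ and $\vec m$ in parallel along the rays. The resulting tetrad has the form \cite{Krishnan}
\begin{align}
\vec l&=\vec{\p_v}+U\vec{\p_s}+X^\Theta\vec{\p_\Theta}+X^\Phi\vec{\p_\Phi}\,,\nonumber\\
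\vec m&=\Omega\vec{\p_s}+\xi^\Theta\vec{\p_\Theta}+\xi^\Phi\vec{\p_\Phi}\,,
\label{eq:form}
\end{align}
with $U\doteq X^\Theta\doteq X^\Phi\doteq\Omega\doteq0$. Its spin coefficients obey
\begin{gather}
\gamma=\tau=\nu=\mu-\bar\mu=\pi-\alpha-\bar\beta=0\,,\nonumber\\
\varrho\doteq\kappa\doteq\sigma\doteq\epsilon-\bar\epsilon\doteq0\,.
\end{gather}

The \emph{good cuts} are the cuts on which the pull-back of $\vec\omega$ has zero divergence \cite{ABL}. Shifting the cuts along $\vec l$ by a function on the sphere changes this divergence by $\kaH$ times the Laplacian of the function. For $\kaH\neq0$ the foliation by good cuts is therefore unique.

\section{Kerr--Newman black hole}
\label{sec:KN}
In ingoing coordinates $(V,r,\theta,\varphi)$ the metric is \cite{Carter}
\begin{multline}
\vec g=\frac{\Delta}{\Sigma}\left(\d V-a\sin^2\theta\,\d\varphi\right)^2
-2\,\d r\left(\d V-a\sin^2\theta\,\d\varphi\right)\\
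-\Sigma\,\d\theta^2-\frac{\sin^2\theta}{\Sigma}\left(\SigZ\,\d\varphi-a\,\d V\right)^2,
\label{eq:KN}
\end{multline}
where
\begin{align}
\rho&=r-ia\cos\theta\,,&\Sigma&=\rho\bar\rho\,,\nonumber\\
\SigZ&=r^2+a^2\,,&W&=2Mr-Q^2\,,\\
\Delta&=\SigZ-W\,,&\Upsilon&=\SigZ^2-a^2\Delta\sin^2\theta\,.\nonumber
\end{align}
We assume $M>0$, $a>0$ and $a^2+Q^2\leq M^2$. The roots of $\Delta$ are $\Rp\geq\Rm$. Since $\Rm=(a^2+Q^2)/\Rp>Q^2/2M$, both horizons lie in the region $W>0$. All regions below are understood within the ingoing chart, with the axis included.

With the shortcuts
\begin{equation}
A=\sqrt{\Rp^2+a^2}\,,\qquad\SigP=\Rp^2+a^2\cos^2\Theta\,,
\end{equation}
the horizon $r=\Rp$ is generated by $\vec\chi=\vec{\p_V}+\OmH\vec{\p_\varphi}$, and
\begin{equation}
\OmH=\frac{a}{A^2}\,,\qquad\kaH=\frac{\Rp-\Rm}{2A^2}\,.
\end{equation}

The Kinnersley tetrad \cite{Kinnersley}, boosted so as to be regular on the horizon, is
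\begin{align}
\lK&=\SigZ\,\vec{\p_V}+\tfrac12\Delta\,\vec{\p_r}+a\,\vec{\p_\varphi}\,,\qquad
\nK=-\Sigma^{-1}\vec{\p_r}\,,\nonumber\\
\mK&=\frac{1}{\sqrt2\,\bar\rho}\left(ia\sin\theta\,\vec{\p_V}+\vec{\p_\theta}+i\csc\theta\,\vec{\p_\varphi}\right).
\label{eq:Kin}
\end{align}
Its only nonzero Weyl and Maxwell scalars are
\begin{equation}
\tilde\Psi_2=-\frac{M}{\rho^3}+\frac{Q^2}{\rho^3\bar\rho}\,,\qquad
\tilde\phi_1=\frac{Q}{2\rho^2}\,.
\end{equation}
The hidden symmetry is carried by the 2-form
\begin{equation}
\vec Y=\rho\left(\lK\wedge\nK-\mK\wedge\mKcc\right).
\end{equation}
Its imaginary part is a Killing--Yano tensor, that is, $\nabla_c\,\mathrm{Im}\,Y_{ab}$ is totally antisymmetric. Its real part is the principal tensor and satisfies \cite{FKK}
\begin{equation}
\nabla_c\,\mathrm{Re}\,Y_{ab}=g_{ca}k_b-g_{cb}k_a\,,\qquad\vec k=\vec{\p_V}\,.
\label{eq:CKY}
\end{equation}

\section{The null congruence}
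\label{sec:cong}
An axisymmetric slicing is given by a smooth axisymmetric function $f(\Theta)$ on the sphere through
\begin{equation}
V\doteq v+f(\Theta)\,,\quad\theta\doteq\Theta\,,\quad\varphi\doteq\Phi+\OmH V\,.
\label{eq:slicing}
\end{equation}
A prime will denote $\d/\d\Theta$. Smoothness implies $f'(0)=f'(\pi)=0$.

The cuts are tangent to $\vec{\p_\varphi}$ and $\vec{\p_\theta}+f'\vec\chi$. Thus $n_\varphi=0$ and $n_V=1$ along every ray, and $p\equiv n_\theta$ starts from the value $-f'$. The Carter constant \cite{Carter} of the ray is
\begin{equation}
K=p^2+a^2\sin^2\theta=f'(\Theta)^2+a^2\sin^2\Theta\,.
\label{eq:K}
\end{equation}
The Kerr slicing $f=0$ gives the congruence of \cite{Kofron,FKL}. The constant value $K=a^2$ of \cite{FL,SFG} arises from $f=\pm a\sin\Theta$. These cuts are not smooth at the poles, which accounts for the singularity found in \cite{Kofron}.

Let us put
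\begin{equation}
R=\SigZ^2-K\Delta\,,\qquad P=\tfrac12\bigl(\SigZ+\sqrt R\bigr)\,.
\end{equation}
As long as $R>0$, the solution of the null condition which is regular on the horizon is
\begin{equation}
n_a\,\d x^a=\d V-\frac{K}{2P}\,\d r+p\,\d\theta\,.
\label{eq:n}
\end{equation}
Let $z$ be the Mino time, $\d s=\Sigma\,\d z$ with $z\doteq0$, and let a dot denote $\d/\d z$. Carter's equations for the rays are
\begin{gather}
\dot r=\sqrt R\,,\qquad\dot\theta=p\,,\qquad\dot p=-a^2\sin\theta\cos\theta\,,\label{eq:ray}\\
\dot V=a^2\sin^2\theta-\frac{K\SigZ}{2P}\,,\qquad\dot\varphi=a-\frac{aK}{2P}\,.\label{eq:ray2}
\end{gather}
They are integrated in Appendix~\ref{app:rays}. We regard $\theta$ as a real variable, so that a ray meets the axis when $\theta$ is a multiple of $\pi$.

The angular motion is that of a pendulum. The function $\theta(z,\Theta)$ depends on $a$ and $f$, but not on $M$ and $Q$. The same is true of $J=\p_\Theta\theta|_z$, which solves
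\begin{equation}
\ddot J=-a^2\cos2\theta\;J\,,\qquad J(0)=1\,,\quad\dot J(0)=-f''\,.
\label{eq:J}
\end{equation}
Differentiating (\ref{eq:K}) at fixed $z$ gives
\begin{equation}
p\dot J-\dot pJ=\tfrac12K'\,.
\label{eq:wronski}
\end{equation}
The mass and the charge enter through the radial integrals
\begin{equation}
z=\int_{\Rp}^r\frac{\d r}{\sqrt R}\,,\qquad
\zeta=2\,\frac{\p z}{\p K}=\int_{\Rp}^r\frac{\Delta\,\d r}{R^{3/2}}\,,
\label{eq:zzeta}
\end{equation}
taken at fixed $K$. The separation of neighboring rays at a given radius is then
\begin{equation}
D\equiv\p_\Theta\theta|_r=J+\tfrac12K'p\,\zeta\,.
\label{eq:D}
\end{equation}
All our global results rest on this formula.

On the axis $K=0$, $s=r-\Rp$ and $az=\arctan(r/a)-\arctan(\Rp/a)$. There (\ref{eq:J}) gives
\begin{equation}
D=\cos az-\frac{f''}{a}\sin az=\frac{A^2+(\Rp-f'')\,s}{A\sqrt{\SigZ}}\,.
\label{eq:axis}
\end{equation}

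\section{Parallel transport of the NP tetrad}
\label{sec:tetrad}
We derive the tetrad in a form valid for any $f$ and $Q$, using the conserved quantities of \cite{WP,KFKC}. Define
\begin{equation}
w=p+ia\sin\theta\,,\qquad b=-\frac{w}{\sqrt2\,\bar\rho P}\,,
\end{equation}
so that $|w|^2=K$. The values of $w$ and $\rho$ at the initial point of the ray are
\begin{equation}
w_p=-f'+ia\sin\Theta\,,\qquad\rho_p=\Rp-ia\cos\Theta\,.
\end{equation}
Projecting (\ref{eq:n}) on (\ref{eq:Kin}) we find
\begin{equation}
\vec n=P\left(\nK+\bar b\,\mK+b\,\mKcc+|b|^2\,\lK\right).
\end{equation}
Hence $\vec n$ is completed to a null tetrad by
\begin{equation}
\vec l_1=\lK/P\,,\qquad\vec m_1=\mK+b\,\lK\,.
\end{equation}
We have $\vec l_1\doteq\vec\chi$, and this tetrad is invariant under $\vec\chi$. It therefore has the required values on the horizon. Direct contraction gives
\begin{gather}
\vec Y(\vec n,\vec l_1)=\rho\,,\qquad\vec Y(\vec n,\vec m_1)=0\,,\nonumber\\
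\vec Y(\vec n,\bar{\vec m}_1)=-\sqrt2\,\bar w\,.
\label{eq:Y1}
\end{gather}

The parallel tetrad shares the vector $\vec n$ with this one, so it has the form
\begin{align}
\vec l&=\vec l_1+\bar c\,\vec m_1+c\,\bar{\vec m}_1+|c|^2\vec n\,,\nonumber\\
\vec m&=e^{i\delta}\left(\vec m_1+c\,\vec n\right).
\label{eq:tetrad}
\end{align}
For a parallel vector $\vec X$, Eq.~(\ref{eq:CKY}) and $\vec k\cdot\vec n=1$ imply $\p_s[\vec Y(\vec n,\vec X)]=\vec n\cdot\vec X$. Consequently
\begin{align}
y_1&\equiv\vec Y(\vec n,\vec l)=s+\rho_p\,,\nonumber\\
y_2&\equiv\vec Y(\vec n,\bar{\vec m})=-\sqrt2\,\bar w_p\,.
\end{align}
Comparison with (\ref{eq:Y1}) fixes both parameters,
\begin{equation}
c=\frac{\rho-\rho_p-s}{\sqrt2\,\bar w}\,,\qquad e^{i\delta}=\frac{w_p}{w}\,.
\end{equation}
The denominators vanish only on the two axial rays. Parallel transport depends smoothly on its initial data, so $\vec l$ and the plane spanned by $\vec m,\bar{\vec m}$ are smooth there as well.

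The curvature follows from the standard transformation rules \cite{Chandra}. In the intermediate tetrad the Weyl scalars are $(0,0,1,3P\bar b,6P^2\bar b^2)\,\tilde\Psi_2$ and the Maxwell scalars are $(0,1,2P\bar b)\,\tilde\phi_1$. We apply (\ref{eq:tetrad}) and use $1+2cP\bar b=y_1/\rho$. With $y_0=(y_1^2-\rho^2)/y_2$ the result is
\begin{gather}
(\Psi_0,\dots,\Psi_4)=\frac{3\tilde\Psi_2}{2\rho^2}
\Bigl(y_0^2,\,y_0y_1,\,y_1^2-\frac{\rho^2}{3},\,y_1y_2,\,y_2^2\Bigr),\nonumber\\
(\phi_0,\phi_1,\phi_2)=\frac{Q}{2\rho^3}\,(y_0,y_1,y_2)\,.
\end{gather}
For $f=Q=0$ we recover $\Psi_4=3MK/\rho^5$, which is Eq.~(50) of \cite{FKL}.

\section{The metric in adapted coordinates}
\label{sec:metric}
We need the derivatives with respect to $\Theta$ at fixed $v$, $r$ and $\Phi$. Equations (\ref{eq:gauss}) and (\ref{eq:n}) give $V_\Theta=-pD$. In Appendix~\ref{app:der} we show that
\begin{align}
s_\Theta&=pD+f'-\frac{K'}{2}\int_{\Rp}^r\frac{\SigZ W}{R^{3/2}}\,\d r\,,\label{eq:sT}\\
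\varphi_\Theta&=\OmH f'-\frac{aK'}{2}\int_{\Rp}^r\frac{W}{R^{3/2}}\,\d r\,.\label{eq:phiT}
\end{align}
In the coordinates $(v,r,\Theta,\Phi)$ the only term of the metric which contains $\d r$ is, by (\ref{eq:gauss}), $-2\Sigma R^{-1/2}\d v\,\d r$. The rest is the restriction of (\ref{eq:KN}) to constant $r$. Replacing $\d r$ by $\d s$ we obtain
\begin{align}
\vec g={}&\frac{\Delta\Sigma}{\Upsilon}\left(\d v-pD\,\d\Theta\right)^2
-2\,\d v\left(\d s-s_\Theta\,\d\Theta\right)\nonumber\\
&-\Sigma D^2\d\Theta^2
-\frac{\Upsilon\sin^2\theta}{\Sigma}\Bigl[\d\Phi+\OmH\,\d v+\varphi_\Theta\,\d\Theta\nonumber\\
&\qquad\qquad\qquad-\frac{aW}{\Upsilon}\left(\d v-pD\,\d\Theta\right)\Bigr]^2.
\label{eq:metric}
\end{align}
As in \cite{Kofron}, $r(s,\Theta)$ is defined implicitly, by inverting the increasing function $s(r,\Theta)$. The functions in (\ref{eq:form}) are the contractions of (\ref{eq:tetrad}) with
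\begin{align}
\d\Theta&=D^{-1}\bigl(\d\theta-pR^{-1/2}\d r\bigr)\,,\nonumber\\
\d s&=\Sigma R^{-1/2}\d r+s_\Theta\,\d\Theta\,,\\
\d\Phi&=\d\varphi-\OmH\,\d v-\dot\varphi R^{-1/2}\d r-\varphi_\Theta\,\d\Theta\,.\nonumber
\end{align}

Since $\Upsilon=R+\Delta p^2$, the area element of the spheres of constant $v$ and $s$ is $\mathcal A\sin\Theta\,\d\Theta\,\d\Phi$, where
\begin{equation}
\mathcal A=\sqrt R\;D\,\frac{\sin\theta}{\sin\Theta}\,.
\label{eq:area}
\end{equation}
The outward expansion is $\p_s\ln\mathcal A=-2\mu$. For $f=Q=0$ this gives $\mu\doteq-(\Rp+M)/2\SigP-(\Rp-\Rm)/4A^2$, in agreement with Eq.~(49a) of \cite{FKL}.

\section{Global slicings}
\label{sec:global}
We first show that the sign of $D$ controls all crossings of rays, and not only those of neighboring ones.

\emph{Covering property. Let $I\subset(0,\infty)$ be an interval containing $\Rp$, and let $R>0$ and $D>0$ on $I\times[0,\pi]$. Then $(v,s,\Theta,\Phi)$ are smooth one-to-one coordinates on the whole region $r\in I$.}

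Since $\p_rs=\Sigma/\sqrt R>0$, we may use $r$ in place of $s$. The map $\mathcal E$ then reads
\begin{gather}
\theta=\theta(r,\Theta)\,,\qquad V=v+F_1(r,\Theta)\,,\nonumber\\
\varphi=\Phi+\OmH v+F_2(r,\Theta)\,,
\label{eq:triang}
\end{gather}
with smooth functions $F_1$, $F_2$. Its Jacobian with respect to the round area forms on the two spheres is $D\sin\theta/\sin\Theta$, with the limit $D^2$ at the poles. The axial rays stay on the axis. For each $r$ the angle $\theta$ therefore increases strictly from $0$ to $\pi$ with $\Theta$, and the Jacobian is positive. A given point of the region determines first $\Theta$, then $v$, and finally $\Phi$ if it is off the axis. So $\mathcal E$ is a bijective local diffeomorphism, as claimed.

The function $\SigZ^2/\Delta$ diverges at both ends of $(\Rp,\infty)$ and exceeds $\SigZ$ there. It thus has a minimum
\begin{equation}
K_c=\min_{r>\Rp}\frac{\SigZ^2}{\Delta}>A^2\,.
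\end{equation}
A ray reaches infinity through the exterior exactly when $K<K_c$. It does so at $s=\infty$ and at a finite Mino time $z_\infty$, with a limiting angle $\theta_\infty(\Theta)=\theta(z_\infty,\Theta)$. This angle is given explicitly by Eq.~(\ref{eq:jacobi}).

\emph{(A) The slicing $f$ is global if and only if, for all $\Theta\in[0,\pi]$,}
\begin{equation}
K(\Theta)<K_c\qquad\text{and}\qquad\theta_\infty'(\Theta)\geq0\,.
\label{eq:crit}
\end{equation}

We begin with a remark on regularity. For $K<K_c$ consider the system
\begin{equation}
\frac{\d\theta}{\d r}=\frac{p}{\sqrt R}\,,\qquad
\frac{\d p}{\d r}=-\frac{a^2\sin\theta\cos\theta}{\sqrt R}\,,
\label{eq:sys}
\end{equation}
with $K=p^2+a^2\sin^2\theta$ substituted into $R$. If $-1/r$ is taken as the independent variable, the system is smooth up to and including $r=\infty$. Therefore $D$ and $\Pi=\p_\Theta p|_r$ extend smoothly to $r=\infty$, and $D(\infty,\Theta)=\theta'_\infty$.

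Suppose that the slicing is global. We have $K(0)=K(\pi)=0$. If the first condition in (\ref{eq:crit}) failed, some ray with $0<\Theta<\pi$ would have $K=K_c$. It would approach a multiple root of $R$ and so exist for all $z\geq0$, with $p^2\geq K_c-a^2>0$. It would then meet the axis at a finite $s$, together with all its rotated copies. This contradicts injectivity, so $K<K_c$. Next, the Jacobian cannot vanish and $D\doteq1$. Hence $D>0$, and $\theta_\infty'\geq0$ follows in the limit.

Conversely, assume (\ref{eq:crit}). The pair $(D,\Pi)$ solves the linearization of (\ref{eq:sys}) with initial value $(1,-f'')$, so it never vanishes. We write it as a positive multiple of $(\cos\vartheta,-\sin\vartheta)$, where $\vartheta$ is continuous on $[\Rp,\infty]\times[0,\pi]$ and $\vartheta\doteq\arctan f''$. At a zero of $D$ the linearized equation gives
\begin{equation}
\p_rD=\Bigl(\frac{1}{\sqrt R}+\frac{\Delta p^2}{R^{3/2}}\Bigr)\Pi\,,\qquad
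\frac{\p\vartheta}{\p(-1/r)}=\frac{r^2\Upsilon}{R^{3/2}}>0\,.
\end{equation}
The last expression tends to $1$ at infinity. Thus $\vartheta$ passes odd multiples of $\pi/2$ only upward. In particular $\vartheta>-\pi/2$ everywhere, and a zero of $D$ at finite $r$ forces $\vartheta(\infty,\Theta)>\pi/2$.

By (\ref{eq:crit}), the continuous function $\vartheta(\infty,\Theta)$ avoids the interval $(\pi/2,3\pi/2)$. By (\ref{eq:axis}), $D$ has at most one zero in $[\Rp,\infty]$ on the axis, so $\vartheta(\infty,0)<3\pi/2$. It follows that $\vartheta(\infty,\Theta)\leq\pi/2$ for $\Theta=0$, and by continuity for all $\Theta$. Hence $D>0$ at all finite $r\geq\Rp$. The covering property completes the proof of (A).

\section{Comparison with flat space}
\label{sec:flat}
The criterion (\ref{eq:crit}) involves elliptic functions. The following one does not.

\emph{(B) The slicing $f$ is global if, for all $\Theta$, $f'^2<\SigP$ and}
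\begin{equation}
\SigP f''+a^2\sin\Theta\cos\Theta\,f'\leq A\,\Rp\sqrt{\SigP-f'^2}\,.
\label{eq:convex}
\end{equation}
\emph{In this case $\theta_\infty'>0$ for $0<\Theta<\pi$.}

At the poles (\ref{eq:convex}) reduces to $f''\leq\Rp$, which is also necessary by (\ref{eq:axis}).

Let us set $M=Q=0$ in (\ref{eq:ray}), keeping $a$, $f$ and the initial radius $\Rp$. Quantities of this auxiliary problem carry a hat. Thus $\hat\Delta=\SigZ$ and
\begin{equation}
\hat R=\SigZ(\SigZ-K)\,,\qquad R=\hat R+KW\,.
\label{eq:RR}
\end{equation}
The functions $\theta(z)$, $p(z)$ and $J(z)$ are common to both problems.

The metric is now flat, and $(\sqrt{\SigZ}\sin\theta,\,r\cos\theta)$ are Cartesian coordinates in a meridional plane. The rays project to straight lines $\vec x+t\vec u$, where $\vec u=(\sin\psi,\cos\psi)$. They start on the ellipse $\vec x=(A\sin\Theta,\Rp\cos\Theta)$. Let $\psi_0$ be the direction angle of its outer normal. Then
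\begin{equation}
\vec x'=\sqrt{\SigP}\,(\cos\psi_0,-\sin\psi_0)\,,\qquad\psi_0'=\frac{A\Rp}{\SigP}\,.
\end{equation}
The initial condition $\vec x'\cdot\vec u=p=-f'$ gives
\begin{equation}
\psi=\psi_0-\arcsin\frac{f'}{\sqrt{\SigP}}\,.
\end{equation}
Differentiating, we see that (\ref{eq:convex}) is exactly the condition $\psi'\geq0$. It says that the flat wave front is convex.

We now project the variation of $\vec x+t\vec u$ with $\Theta$ on the unit vector $(\cos\psi,-\sin\psi)$ orthogonal to the ray. At fixed $r$ the variation is $\hat D\,\vec{\p_\theta}$. The projection of $\vec{\p_\theta}$ is $\sqrt\Sigma$ times the radial component of $\vec u$, that is $(\hat R/\SigZ)^{1/2}$. Hence
\begin{equation}
\hat D\,\sqrt{\SigZ-K}=\sqrt{\SigP-f'^2}+t\,\psi'\,.
\label{eq:Dflat}
\end{equation}
Under the assumptions of (B) we have $K<A^2$. So $R\geq\hat R>0$ for $r\geq\Rp$, and $\hat D>0$ for $0\leq z<\hat z_\infty$.

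Fix a ray. We claim that $J>0$ on $[0,\hat z_\infty)$. At a first zero of $J$ we would have $\dot J\leq0$, and (\ref{eq:wronski}) would give $K'/2=p\dot J$. Then (\ref{eq:D}) yields $\hat D=p^2\dot J\,\hat\zeta\leq0$, a contradiction.

Next we compare the two problems at equal Mino time. From $R\geq\hat R$ we get $z_\infty\leq\hat z_\infty$ and $r(z)\geq\hat r(z)$. Since $0\leq\Delta\leq\SigZ$,
\begin{equation}
0\leq\frac{\d\zeta}{\d z}=\frac{\Delta}{R}\leq\frac{1}{\SigZ(r)-K}
\leq\frac{1}{\SigZ(\hat r)-K}=\frac{\d\hat\zeta}{\d z}\,,
\end{equation}
and so $0\leq\zeta(z)\leq\hat\zeta(z)$. At fixed $z$ the expression (\ref{eq:D}) is an affine function of $\zeta$. It takes the value $J>0$ at $\zeta=0$ and the value $\hat D>0$ at $\zeta=\hat\zeta$. Therefore $D>0$, and the slicing is global by the covering property.

Off the axis $K>0$, so that $z_\infty<\hat z_\infty$. The same argument then applies at $z=z_\infty$ and gives $\theta_\infty'>0$. This proves (B). The proof needs no assumption on the signs of $p$ and $K'$, and no equatorial symmetry.

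\section{The Kerr slicing}
\label{sec:kerr}
\emph{(C) For $f=0$ the functions $(v,s,\Theta,\Phi)$ are real-analytic one-to-one coordinates on the whole region $r>Q^2/2M$. The outward expansion is positive everywhere in this region.}

Here $K=a^2\sin^2\Theta$, and (\ref{eq:RR}) shows that $R\geq\hat R>0$ throughout the region. The inequality (\ref{eq:convex}) holds trivially, so $D>0$ for $r\geq\Rp$. It remains to consider $Q^2/2M<r<\Rp$.

On the axis $D=(a^2+r\Rp)/(A\sqrt{\SigZ})>0$. On the equator $\theta=\pi/2$ and $D=\cosh az>0$. By reflection symmetry we may now assume $0<\Theta<\pi/2$, so that $K'>0$.

The flat ray is the inner normal of the ellipse. It reaches the equatorial plane at $t_0=-\Rp\sqrt{\SigP}/A$. Its distance from the axis is then $a^2\sin\Theta/A\in(0,a)$, so this point lies on the disk $r=0$. The range $0<r\leq\Rp$ thus corresponds to $t_0<t\leq0$, and on this segment $0<\theta<\pi/2$. On the same segment $\hat D>0$, because the right-hand side of (\ref{eq:Dflat}) exceeds
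\begin{equation}
\sqrt{\SigP}+t_0\,\frac{A\Rp}{\SigP}=\frac{a^2\cos^2\Theta}{\sqrt{\SigP}}\,.
\end{equation}

This time we compare the two problems at equal $r$, as in \cite{PI}. Put $Z=-z>0$ and $\eta=-\zeta$. From $R\geq\hat R$ and $\Delta\leq\SigZ$ we obtain
\begin{equation}
Z\leq\hat Z\,,\qquad\eta=\int_r^{\Rp}\frac{\Delta\,\d r}{R^{3/2}}\leq\hat\eta\,,
\end{equation}
whatever the sign of $\Delta$. Since $f=0$, the functions $\theta$ and $J$ are even in $z$ and $p$ is odd. On $(0,\hat Z]$ we have $0<\theta<\pi/2$, hence $\dot p<0$ and $p<0$. By (\ref{eq:wronski}), the derivative of $J/|p|$ on this interval is $-K'/2p^2<0$. Therefore
\begin{multline}
\frac{D}{|p(Z)|}=\frac{J(Z)}{|p(Z)|}-\frac{K'}{2}\,\eta\\
\geq\frac{J(\hat Z)}{|p(\hat Z)|}-\frac{K'}{2}\,\hat\eta=\frac{\hat D}{|p(\hat Z)|}>0\,.
\end{multline}
The covering property applies with $I=(Q^2/2M,\infty)$. The coordinates are analytic because the metric and the initial data are.

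Finally, the congruence is twist-free and the Maxwell field obeys the null energy condition. The Raychaudhuri equation then says that $\sqrt{\mathcal A}$ is a concave function of $s$. We have $\theta'_\infty>0$ off the axis by (B), and $\theta_\infty'=\Rp/A$ on it. So (\ref{eq:area}) tends to infinity along every ray. A concave function which tends to $+\infty$ has a positive derivative everywhere. This proves (C).

For $Q=0$ the coordinates of \cite{Kofron,FKL} thus cover the entire sheet $r>0$ of the ingoing Kerr chart, for every $0<a\leq M$.

\section{The good cuts}
\label{sec:good}
Let the black hole be non-extremal. We first find the good cuts. On the horizon the only nonzero covariant component of $\vec\chi$ is $\chi_r=-\Sigma/A^2$, and $\chi_\theta$ vanishes identically. The Killing equation gives $\nabla_\theta\chi_r=\frac12\p_\theta\chi_r$. By (\ref{eq:omega}), the $\Theta$ component of $\vec\omega$ on the cut (\ref{eq:slicing}) is
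\begin{equation}
\vec\omega\left(\vec{\p_\theta}+f'\vec\chi\right)=\tfrac12(\ln\SigP)'+\kaH f'\,.
\end{equation}
The metric of the cut is diagonal in $(\Theta,\Phi)$ by (\ref{eq:metric}), and nothing depends on $\Phi$. The $\Phi$ component of $\vec\omega$ therefore does not contribute to the divergence. Up to an additive constant, the good cuts are given by
\begin{equation}
f=-\frac{1}{2\kaH}\ln\frac{\SigP}{A^2}\,.
\label{eq:good}
\end{equation}

\emph{(D) The slicing (\ref{eq:good}) is global if and only if}
\begin{equation}
\Rp^2\geq3a^2+Q^2\,.
\label{eq:bound}
\end{equation}
\emph{If (\ref{eq:bound}) fails, the rays focus on the axis at}
\begin{equation}
s=r-\Rp=\frac{(\Rp^2+a^2)(\Rp-\Rm)}{3a^2+Q^2-\Rp^2}\,.
\label{eq:focus}
\end{equation}

To prove this, we write
\begin{equation}
f'=\Lambda\,\Rp A^2\,\frac{\sin\Theta\cos\Theta}{\SigP}\,,\qquad
\Lambda=\frac{2a^2}{\Rp(\Rp-\Rm)}\,.
\end{equation}
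Since $\Rp\Rm=a^2+Q^2$, the bound (\ref{eq:bound}) is equivalent to $\Lambda\leq1$. At the poles $f''=\Lambda\Rp$. For $\Lambda>1$ the function (\ref{eq:axis}) vanishes at $s=A^2/[(\Lambda-1)\Rp]$, which is (\ref{eq:focus}). The slicing is then not global.

Now let $\Lambda\leq1$. We verify the assumptions of (B) in units in which $\Rp=1$. Then $a^2\leq1/3$ and $A^2\leq4/3$. With $x=\sin^2\Theta$ we have $\SigP=A^2-a^2x\geq1$, and differentiation gives
\begin{gather}
\SigP-f'^2=\frac{B}{\SigP^2}\,,\\
\SigP f''+a^2\sin\Theta\cos\Theta\,f'=\frac{\Lambda A^2N}{\SigP}\,,
\end{gather}
where
\begin{align}
B&=\SigP^3-\Lambda^2A^4x(1-x)\,,\\
N&=(1-2x)\SigP+3a^2x(1-x)\nonumber\\
&=A^2-2x-a^2x^2\,.
\end{align}
First, $B\geq1-A^4/4\geq5/9$, so $f'^2<\SigP$. Second, the inequality (\ref{eq:convex}) becomes $\Lambda AN\leq\sqrt B$. This is obvious where $N\leq0$. Where $N>0$ we have $N\leq A^2-2x\leq A^2$, and hence $N^2\leq A^2(A^2-2x)$. Bernoulli's inequality gives $\SigP^3\geq A^6-3a^2A^4x$. Altogether
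\begin{align}
B-\Lambda^2A^2N^2&\geq A^6-3a^2A^4x-A^4x(1-x)\nonumber\\
&\qquad-A^4(A^2-2x)\nonumber\\
&=A^4x\left(1-3a^2+x\right)\geq0\,.
\end{align}
So (B) applies and (D) is proved, including the case of equality in (\ref{eq:bound}).

For the Kerr black hole (\ref{eq:bound}) reads $\Rp\geq3\Rm$, that is,
\begin{equation}
\frac aM\leq\frac{\sqrt3}{2}\,.
\end{equation}
For larger spins the focal point lies at
\begin{equation}
r-\Rp=\frac{2M\sqrt{M^2-a^2}}{M-2\sqrt{M^2-a^2}}\,.
\end{equation}
It comes in from infinity at $a=\sqrt3M/2$ and tends to the horizon as $a\to M$.

The value $\sqrt3/2$ is known from the work of Smarr \cite{Smarr}. It is the spin at which the Gaussian curvature of the horizon at the poles, $\mathcal K=(\Rp^2-3a^2)/A^4$, changes sign. The reason for the coincidence is that (\ref{eq:axis}) and (\ref{eq:area}) give, at the poles of a good cut,
\begin{equation}
\kaH\,\p_s\ln\mathcal A\doteq\mathcal K-\frac{Q^2}{A^4}\,.
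\end{equation}
This local relation is an instance of the horizon constraint, Eq.~(3.7) of \cite{ABL}. Statement (D) shows that its sign at the poles alone decides whether rays cross anywhere in the exterior.

\section{Conclusions}
We have written the Kerr--Newman solution in the isolated horizon gauge for an arbitrary axisymmetric slicing, and we have characterized the slicings for which this gauge is global. The Kerr slicing is one of them for all values of the parameters, and its coordinates extend below the inner horizon. It is far from being the only one, since (\ref{eq:convex}) holds for every $f$ which is small enough in the $C^2$ norm.

The good cuts are global only up to the sharp bound (\ref{eq:bound}). For a nearly extremal Kerr black hole their coordinates break down arbitrarily close to the horizon. This limits their use as an invariant gauge for rapidly rotating black holes. By (C), the alternative invariant condition of Paw{\l}owski, which selects the Kerr slicing on the Kerr horizon \cite{AK}, is free of this defect.

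We have not treated slicings without axial symmetry. Nor have we determined how far the coordinates of slicings other than $f=0$ extend into the black hole.

\appendix

\section{The explicit form of the rays}
\label{app:rays}
Let $\sn$, $\cn$, $\dn$ be the Jacobi functions with parameter $k^2=K/a^2$. Their argument is $az$ unless it is shown. For $0<k<1$ the pendulum equation in (\ref{eq:ray}) is solved by $\sin\theta=k\sn(az+u_0)$ and $\cos\theta=\pm\dn(az+u_0)$. The addition theorems \cite{DLMF} eliminate $u_0$ in favor of the initial data:
\begin{align}
\sin\theta&=\frac{\sin\Theta\,\cn\dn-(f'/a)\cos\Theta\,\sn}{1-\sin^2\Theta\,\sn^2}\,,\nonumber\\
\cos\theta&=\frac{\cos\Theta\,\dn+(f'/a)\sin\Theta\,\sn\cn}{1-\sin^2\Theta\,\sn^2}\,.
\label{eq:jacobi}
\end{align}
The addition theorem for Jacobi's epsilon function $\mathsf E(u)=\int_0^u\dn^2(u')\,\d u'$ gives likewise
\begin{equation}
C\equiv a^2\!\int_0^z\!\cos^2\theta\,\d z=a\left[\mathsf E(az)-\sin\Theta\sin\theta\,\sn\right].
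\end{equation}
Both sides of these relations are real-analytic in $z$ and in the initial values $\Theta$ and $f'$. They therefore hold for all $K\geq0$. The remaining equations integrate to
\begin{align}
s&=C+\int_{\Rp}^r\frac{r^2\,\d r}{\sqrt R}\,,\label{eq:s}\\
V&=v+f+a^2z-C-K\int_{\Rp}^r\frac{\SigZ\,\d r}{2P\sqrt R}\,,\\
\varphi&=\Phi+\OmH(v+f)+a\int_{\Rp}^r\Bigl(1-\frac{K}{2P}\Bigr)\frac{\d r}{\sqrt R}\,.\label{eq:phi}
\end{align}
All the radial integrals are elliptic, and their integrands are regular on both horizons.

\section{The derivatives $s_\Theta$ and $\varphi_\Theta$}
\label{app:der}
We differentiate (\ref{eq:s}) at fixed $r$, using $\p_\Theta z=K'\zeta/2$ and $\p_\Theta(a^2\cos^2\theta)|_z=2\dot pJ$. This gives
\begin{equation}
s_\Theta=\frac{K'}{2}\biggl[\int_{\Rp}^r\frac{r^2\Delta\,\d r}{R^{3/2}}+\zeta a^2\cos^2\theta\biggr]
+\int_0^z2\dot pJ\,\d z\,.
\end{equation}
By (\ref{eq:wronski}), $2\dot pJ=\d(pJ)/\d z-K'/2$. The last integral is thus $pJ+f'-K'z/2$. We substitute $pJ=pD-K'p^2\zeta/2$ and $a^2\cos^2\theta-p^2=a^2-K$ to obtain
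\begin{equation}
s_\Theta=pD+f'+\frac{K'}{2}\int_{\Rp}^r\frac{(\SigZ-K)\Delta-R}{R^{3/2}}\,\d r\,.
\end{equation}
The numerator equals $-\SigZ W$, which proves (\ref{eq:sT}).

For $\Delta\neq0$ we have $K/2P=(\SigZ-\sqrt R)/\Delta$. The integrand in (\ref{eq:phi}) is then $1/\Delta-W/(\Delta\sqrt R)$. Its derivative with respect to $K$ is $-W/2R^{3/2}$, and by continuity this holds also at $\Delta=0$. This proves (\ref{eq:phiT}).

\begin{thebibliography}{99}
\bibitem{ABF} A. Ashtekar, C. Beetle, and S. Fairhurst, Class. Quantum Grav. \textbf{16}, L1 (1999).
\bibitem{PRL} A. Ashtekar, C. Beetle, O. Dreyer, S. Fairhurst, B. Krishnan, J. Lewandowski, and J. Wi\'sniewski, Phys. Rev. Lett. \textbf{85}, 3564 (2000).
\bibitem{ABL} A. Ashtekar, C. Beetle, and J. Lewandowski, Geometry of generic isolated horizons, Class. Quantum Grav. \textbf{19}, 1195 (2002), arXiv:gr-qc/0111067.
\bibitem{AK} A. Ashtekar and B. Krishnan, Living Rev. Relativ. \textbf{7}, 10 (2004), arXiv:gr-qc/0407042.
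\bibitem{NP} E. Newman and R. Penrose, J. Math. Phys. \textbf{3}, 566 (1962).
\bibitem{Krishnan} B. Krishnan, Class. Quantum Grav. \textbf{29}, 205006 (2012).
\bibitem{PI} F. Pretorius and W. Israel, Quasi-spherical light cones of the Kerr geometry, Class. Quantum Grav. \textbf{15}, 2289 (1998), arXiv:gr-qc/9803080.
\bibitem{AM} A. Al Balushi and R. B. Mann, arXiv:1909.06419.
\bibitem{IAM} M. T. N. Imseis, A. Al Balushi, and R. B. Mann, arXiv:2007.04354.
\bibitem{FL} S. J. Fletcher and A. W. C. Lun, Class. Quantum Grav. \textbf{20}, 4153 (2003).
\bibitem{SFG} M. Scholtz, A. Flandera, and N. G\"urlebeck, Phys. Rev. D \textbf{96}, 064024 (2017), arXiv:1708.06383.
\bibitem{Kofron} D. Kofro\v{n}, Kerr black hole in the formalism of isolated horizons, Phys. Rev. D \textbf{109}, 084029 (2024), arXiv:2404.09887.
\bibitem{FKL} A. Flandera, D. Kofro\v{n}, and T. Ledvinka, Kerr isolated horizon revisited: Caustic-free congruence and adapted tetrad, arXiv:2512.20517 (version dated March 31, 2026).
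\bibitem{WP} M. Walker and R. Penrose, Commun. Math. Phys. \textbf{18}, 265 (1970).
\bibitem{Marck} J.-A. Marck, Phys. Lett. A \textbf{97}, 140 (1983).
\bibitem{KFKC} D. Kubiz\v{n}\'ak, V. P. Frolov, P. Krtou\v{s}, and P. Connell, Phys. Rev. D \textbf{79}, 024018 (2009).
\bibitem{Carter} B. Carter, Phys. Rev. \textbf{174}, 1559 (1968).
\bibitem{Kinnersley} W. Kinnersley, J. Math. Phys. \textbf{10}, 1195 (1969).
\bibitem{FKK} V. P. Frolov, P. Krtou\v{s}, and D. Kubiz\v{n}\'ak, Living Rev. Relativ. \textbf{20}, 6 (2017).
\bibitem{Chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983), Chap.~1.
\bibitem{Smarr} L. Smarr, Phys. Rev. D \textbf{7}, 289 (1973).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~22.8 and 22.16.
\end{thebibliography}

\end{document}
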